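# The exact cluster distribution of the raise and peel model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the stationary state of the raise and peel model at equal adsorption and desorption rates. We decompose the interface into floors and show that a two-parameter generating function of their sizes is a determinant. On one line in parameter space this determinant is a hypergeometric polynomial. This proves de Gier's conjecture for the distribution of the number $k$ of clusters at every system size $L$, together with its extensions to odd sizes and to raised interfaces. The special transition without enhancement thereby becomes a theorem, and for even $L$ the variable $k^3/L^2$ tends to a Gamma distribution of shape $2/3$. Near a second line the determinant gives the complete size distribution of the floors in the bulk, which is generated by $(1-s)^{3/2}$. The transition is located at the corner of a limaçon, whose angle $2\pi/3$ fixes the crossover exponent $\phi=2/3$.

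## 1 Introduction

Few interface models without detailed balance allow the distribution of a nonlocal observable to be calculated. The raise and peel model (RPM) of de Gier, Nienhuis, Pearce and Rittenberg [1] has long been believed to be one of them. Its authors found a surface transition in the stationary state which needs no enhancement of the contacts with the substrate, and whose crossover exponent is $\phi=2/3$. Their analysis rests on five conjectures. The transition is derived from conjecture IV, a formula of de Gier [2] for the probability of $k$ clusters, which had been checked up to $L=18$.

Several related questions have been settled since. The normalization of the stationary state (conjecture I) was proved by Di Francesco [3]. Di Francesco and Zinn-Justin [4] obtained constant term formulae for the stationary weights, from which de Gier, Pyatov and Zinn-Justin [5] found the probability that the interface stays above a given level. These results give the two extreme cases $k=1$ and $k=L/2$ of conjecture IV. For periodic systems, the analogue of conjecture II [6] and the density of peaks [7] are proved, and further local probabilities have been treated recently [8].

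The value $\phi=1-1/3$ is accounted for by the boundary exponent of bond percolation [9], whose conformal invariance has now been announced [10]. An exponent, however, gives neither the distribution nor its amplitudes. Pyatov [11] and Alcaraz, Pyatov and Rittenberg [12] extended the conjectured distribution, using bilinear recurrences observed in small systems. We know of no earlier proof of conjecture IV or of these extensions.

In Section 2 we define the model and its floors. In Section 3 we express a generating function of the floor sizes as a determinant (theorem I). The method is that of [4,5], where a weight for the number of floors was treated. The new step is to include index sequences with repeated entries, which makes the weight depend on the size of each floor.

Section 4 gives a short derivation of the terrace fraction and of the adsorption and desorption probabilities (conjectures III and V). In Section 5 we prove conjecture IV at every level (theorem II), and we derive the thermodynamic potential and the critical scaling function. We also treat odd sizes, where we find an amplitude that was known only numerically.

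In Section 6 we write the determinant as an average in a Coulomb gas. This yields a law of large numbers for the floors of every size (theorem III). Section 7 contains our conclusions. No conjecture is assumed anywhere.

## 2 The model

Let $L=2N$; odd sizes are deferred to Section 5.4. An interface is a sequence of heights with
$$h_{i+1}-h_i=\pm1,\qquad h_0=h_L=0,\qquad h_i\ge0 .$$
Each site $1\le i\le L-1$ is hit at rate one. A peak is left unchanged, and a local minimum is raised by $2$. On a slope, all heights strictly between $i$ and the nearest site of equal height on the uphill side are lowered by $2$. The Hamiltonian is $H=\sum_i(1-e_i)$, where the $e_i$ are Temperley-Lieb generators with loop weight one [1].

We denote the stationary weights by $\psi_h>0$, with weight $1$ for the highest interface. Stationary averages are written $\langle\cdot\rangle$.

Step $i$ joins the sites $i-1$ and $i$. An up step $i$ and the first down step $j>i$ with $h_j=h_{i-1}$ form an *arch* $(i,j)$. Writing arches as parentheses, the weights for $L=6$ are
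$$\psi_{()()()}=11,\quad \psi_{(())()}=\psi_{()(())}=5,\quad \psi_{(()())}=4,\quad\psi_{((()))}=1. \tag{1}$$

Two sites are on the same *floor* if they have equal heights and the interface does not go below that height between them. The size $|B|$ of a floor $B$ is its number of sites. A peak is a floor of size one. If there are $k$ clusters, the contact points form a floor of size $k+1$ at height zero. In the percolation picture of the model [13], a floor is the set of boundary vertices of one primal or dual percolation cluster.

A floor $j_1<\dots<j_m$ has the *inner arches* $(j_r+1,j_{r+1})$. If its height is positive, it also has the *outer arch* $(j_1,j_m+1)$. Every arch is the outer arch of one floor and an inner arch of the floor just below.

We treat all levels at once. For $-1\le d\le N-1$ let $\mathcal D_d$ be the set of interfaces with $h_i\ge\min(i,L-i,d)$. Thus $\mathcal D_{-1}=\mathcal D_0$ contains all interfaces. We put
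$$n=N-d-1,\qquad \mu=L-2n,\qquad v_l=d+2l ,$$
and we let $\mathcal F_d$ be the set of floors at heights $d+2,d+4,\dots$.

For $d\ge0$ and $h\in\mathcal D_d$ there is one floor at height $d$, the *base*, which runs from $v_0$ to $v_{n+1}$. We write $k+1$ for its size, so that $k$ is the number of clusters at level $d$. The sites $v_1,\dots,v_n$ that are not in the base make up the floors of $\mathcal F_d$. Hence
$$\sum_{B\in\mathcal F_d}|B|=n+1-k. \tag{2}$$
For $d=-1$ there is no base, and $\mathcal F_{-1}$ consists of all floors of odd height.

## 3 Floors, constant terms and determinants

### 3.1 Two known identities

We write ${\rm CT}$ for the constant term and $[u^r]$ for the coefficient of $u^r$. Throughout,
$$x=u(1+u),\qquad y=\frac{1+u}{u^2},$$
and $x_l,y_l$ are the same functions of $u_l$. Define
$$\Gamma_N=\prod_{1\le l\le l'\le N}(1-u_lu_{l'})\prod_{1\le l<l'\le N}(1+u_{l'}+u_lu_{l'})(x_{l'}-x_l).$$

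The first identity is the constant term formula of [4]; see also [5, Section 6]. For every weakly increasing sequence $1\le a_1\le\dots\le a_N\le L-1$,
$$\sum_h C_{a,h}\,\psi_h={\rm CT}\ \Gamma_N\prod_{l=1}^N u_l^{1-a_l}, \tag{3}$$
where
$$C_{a,h}=\prod_{\text{arches }(i,j)}U_{c(i,j)},\qquad c(i,j)=\#\{l:\ i\le a_l<j\}-\frac{j-i+1}{2}. \tag{4}$$
Here $U_c=1,-1,0$ for $c\equiv0,1,2 \pmod 3$. We have set the loop weight to one and used the mirror symmetry of $\psi$ to count sites from the left.

The second identity was conjectured by Di Francesco and Zinn-Justin and proved by Zeilberger [14]. Let ${\rm AS}$ denote the signed sum over all permutations of the variables. Let $\{\cdot\}_{\le0}$ keep the monomials that have no positive exponent. Then, for any number of variables,
$$\Big\{\prod_{l\le l'}(1-u_lu_{l'})\ {\rm AS}\Big[\prod_l u_l^{2-2l}\prod_{l<l'}(1+u_{l'}+u_lu_{l'})\Big]\Big\}_{\le0}=\prod_{l<l'}(y_{l'}-y_l). \tag{5}$$

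We need a triangularity property of (4), of the kind used in [4]:
$$C_{a,h}\ne0\quad\Longrightarrow\quad c(i,j)\ge0\ \text{ for all arches of } h. \tag{6}$$
Indeed, $c(i,j)+1$ is at least the sum of $c$ over the arches directly inside $(i,j)$. By induction $c(i,j)\ge-1$, and the value $-1$ is excluded because $U_{-1}=0$.

Apply (6) to the maximal arches among those that open after site $i$. It shows that the number of up steps after site $i$ is at most $\#\{l: i<a_l<L\}$. Therefore
$$C_{a,h}\ne0\quad\Longrightarrow\quad h_i\ge 2\,\#\{l:a_l\le i\}-i. \tag{7}$$

Equation (3) remains true if $a_1=0$ or $a_N=L$, because both sides then vanish. For the left side, use the count just made with $i=0$. For the right side, the case $a_1=0$ is clear. In the case $a_N=L$, the substitution $u_N\to1/u_N$ multiplies $\Gamma_N$ by $-u_N^{2-4N}$, so the middle coefficient $[u_N^{2N-1}]\Gamma_N$ is zero.

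### 3.2 The generating function of the floors

For a power series $g(u)$ define the $n\times n$ matrix
$$M[g]=\big([u^1]\,g\,x^iy^j\big)_{0\le i,j<n}.$$
We also put
$$f(u)=1+tu+su^2,\qquad w_m=1+(t-1)(1+s+\dots+s^{m-1}).$$

**Theorem I.** *For all $t$, $s$ and $-1\le d\le N-1$,*
$$\sum_{h\in\mathcal D_d}\psi_h\prod_{B\in\mathcal F_d}w_{|B|}=\det M\big[(1+u)^\mu f\big]. \tag{8}$$

As an example take $L=6$ and $d=0$. The right side is
$$\det\begin{pmatrix}2+t&1+3t+3s\\1&6+4t+s\end{pmatrix}=11+10w_1+4w_1^2+w_2,$$
in agreement with (1). The case $s=0$, $d\ge0$ of the theorem is contained in [4,5].

*Proof.* For $\epsilon\in\{0,1,2\}^n$ consider the weakly increasing sequence
$$a=(1,2,\dots,d+1,\ v_1+1-\epsilon_1,\dots,v_n+1-\epsilon_n).$$
Give each $\epsilon_l=0,1,2$ the weight $1,t,s$ respectively, and sum (3) over $\epsilon$.

*The left side.* If $d\ge0$, then (7) gives $h_{v_l+1}\ge d+1$ for $0\le l\le n$. So only $h\in\mathcal D_d$ contribute. The $d$ arches $(i,L+1-i)$ below the base have $c=0$. Every other arch is an inner or outer arch of exactly one floor among the base and $\mathcal F_d$.

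Let $(\alpha_l,\beta_l)=(0,0),(0,1),(1,1)$ for $\epsilon_l=0,1,2$. The number of entries of $a$ smaller than $v_l$ is $d+l+\alpha_l$, and the number smaller than $v_l+1$ is $d+l+\beta_l$. At the ends of the base these counts hold with $\beta_0=\alpha_{n+1}=0$. Thus
$$c(v_l+1,v_{l'})=\alpha_{l'}-\beta_l,\qquad c(v_l,v_{l'}+1)=\beta_{l'}-\alpha_l-1$$
for inner and outer arches respectively. The sum over $\epsilon$ therefore factorizes over the floors.

Along a floor, list $\alpha_l,\beta_l$ for its successive sites. By (6) for the inner arches, this list of zeros and ones must be weakly increasing. On the base it runs from $\beta_0=0$ to $\alpha_{n+1}=0$, so the base contributes $1$.

On a floor of $\mathcal F_d$ of size $m$, the outer arch forces the list to begin with $0$ and end with $1$. There is then exactly one jump. A jump at the $r$th site has weight $ts^{m-r}$. A jump across the $r$th inner arch has weight $U_1s^{m-r}=-s^{m-r}$. The floor contributes
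$$t\sum_{r=1}^m s^{m-r}-\sum_{r=1}^{m-1}s^{m-r}=w_m .$$

*The right side.* We have
$$\Gamma_N(0,u_2,\dots,u_N)=\Gamma_{N-1}(u_2,\dots,u_N)\prod_{l\ge2}u_l(1+u_l)^2 .$$
Using this to remove the first $d+1$ variables one by one, we obtain
$${\rm CT}\ \Gamma_n\prod_{l=1}^nu_l^{1-2l}g(u_l)={\rm CT}\ \Gamma_{n+1}\prod_{l=1}^{n+1}u_l^{2-2l}\tilde g(u_l),$$
with $g=(1+u)^\mu f$ and $\tilde g=g/(1+u)^2$. In the second form one variable has been restored.

Now symmetrize. The factor $\prod_l\tilde g(u_l)\prod_{l<l'}(x_{l'}-x_l)$ is an antisymmetric power series, so (5) applies. The result is
$$\frac1{(n+1)!}{\rm CT}\prod_l\tilde g(u_l)\prod_{l<l'}(x_{l'}-x_l)(y_{l'}-y_l)=\det_{0\le i,j\le n}\big([u^0]\,\tilde g\,x^iy^j\big). \tag{9}$$
The column $j=0$ is $(1,0,\dots,0)$. Since $xy=(1+u)^2/u$, the remaining minor is $\det M[g]$. $\square$

### 3.3 Two properties of the matrix $M$

The matrices $M[(1+u)^\mu]$ have entries $\binom{\mu+i+j}{2j-i+1}$ and are of the type studied by Mills, Robbins and Rumsey [15]. They are invertible for every integer $\mu\ge1$. For even $\mu$ this follows from (8) at $t=s=0$, and for odd $\mu$ from (8) at $t=1$, $s=0$.

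The first property concerns division by $y$. Because $1/y=O(u^2)$, every power series $g$ satisfies
$$M[g/y]=M[g]\,S, \tag{10}$$
where $S_{ij}=\delta_{i+1,j}$ is nilpotent.

The second concerns multiplication by $x$. For $\mu\ge1$ and $0\le m\le n$ define the positive numbers
$$\gamma_m=4^m\,\frac{(\mu)_m\,(-n)_m\,(n+\mu+\frac12)_m}{m!\,(-2n)_m\,(2n+2\mu+1)_m}, \tag{11}$$
where $(z)_m=z(z+1)\cdots(z+m-1)$. Let $Q_n^\mu(x)=\sum_m(-1)^{n-m}(\gamma_m/\gamma_n)x^m$. We show in the appendix that this monic polynomial satisfies
$$[u^1]\,(1+u)^\mu\,Q_n^\mu(x)\,y^j=0,\qquad 0\le j<n. \tag{12}$$
Multiplication by $x$ shifts the rows of $M$, and (12) expresses the new last row through the old rows. Hence
$$M[(1+u)^\mu x]=X_\mu\,M[(1+u)^\mu], \tag{13}$$
where $X_\mu$ is the companion matrix of $Q_n^\mu$. In particular
$$\det(\zeta+X_\mu)=\sum_{m=0}^n\frac{\gamma_m}{\gamma_n}\zeta^m,\qquad
T_n(\mu):={\rm tr}\,X_\mu=\frac{n(n+1)(3n+2\mu)}{2(n+\mu-1)(4n+2\mu-1)}. \tag{14}$$

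## 4 Terraces in the stationary state

Take $d=0$ or $d=-1$. Let $\mathcal N_m$ and $\mathcal N_{\ge m}$ count the floors of $\mathcal F_d$ of size $m$ and of size at least $m$. Put $M_0=M[(1+u)^{\mu+1}]$ and $M_1=M[(1+u)^\mu u]$.

Since $1+u+su^2=(1+u)(1+s/y)$, the matrix in (8) is $M_0(1+sS)+(t-1)M_1$. The logarithmic derivative of (8) at $t=1$ gives
$$\sum_{m\ge1}\langle\mathcal N_{\ge m}\rangle s^{m-1}={\rm tr}\big[M_0^{-1}M_1(1+sS)^{-1}\big].$$
Thus $\langle\mathcal N_1\rangle={\rm tr}[M_0^{-1}M_1(1+S)]$. The identity
$$u(1+1/y)=(1+u)(x-2/y-1/y^2),$$
together with (10) and (13), shows that $M_1(1+S)=X_{\mu+1}M_0-M_0(2S+S^2)$. Hence $\langle\mathcal N_1\rangle=T_n(\mu+1)$.

The mean numbers of peaks at even and at odd heights are therefore
$$T_{N-1}(3)=\frac{3N(N-1)}{2(4N+1)},\qquad T_N(1)=\frac{(N+1)(3N+2)}{2(4N+1)} .$$
An interface has one more peak than it has interior minima. For the adsorption probability and the fraction of sites on terraces we find
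$$P_{\rm a}=\frac{3L(L-2)}{4(2L+1)(L-1)},\qquad \tau_L=\frac{3L^2-2L+2}{(L-1)(4L+2)},$$
and the desorption probability is $P_{\rm d}=1-\tau_L$. These are conjectures III and V of [1].

The mean number of peaks is also the derivative of the ground state eigenvalue with respect to the loop weight. That derivative was calculated from Baxter's equation in [16], so for these averages only the derivation is new.

## 5 The ensemble of clusters in the stationary state

### 5.1 The distribution of $k$

**Theorem II.** *Let $d\ge0$, and condition the stationary state on $\mathcal D_d$. The probability of $k$ clusters at level $d$ is*
$$P(k)=\frac{\gamma_{k-1}}{\gamma_n\,\kappa_n(\mu)},\qquad 1\le k\le n+1, \tag{15}$$
*where*
$$\kappa_n(\mu)=\prod_{j=0}^{n-1}\frac{(3j+2\mu+1)(3j+2\mu+2)(6j+2\mu+3)}{2(j+\mu)(4j+2\mu+1)(4j+2\mu+3)}. \tag{16}$$
*For $d=0$ there is no conditioning, and*
$$P(k)=k\,\frac{4^{N+k}}{27^N}\,\frac{(1/2)_{N+k}}{(1/3)_{2N}}\,\frac{(3N+1)!\,(2N-k-1)!}{N!\,(2N+k+1)!\,(N-k)!}. \tag{17}$$

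Equation (17) is conjecture IV. Equation (15) is the distribution proposed in [11,12].

*Proof.* On the line $t=s$ we have $w_m=s^m$ and $f=1+sx$. Put $s=1/\zeta$. By (2), (8) and (13),
$$\sum_{h\in\mathcal D_d}\psi_h\,\zeta^{k-1}=\det M[(1+u)^\mu(\zeta+x)]=\det(\zeta+X_\mu)\,\det M[(1+u)^\mu].$$
By (14), $P(k)$ is proportional to $\gamma_{k-1}$. In the appendix we show that $\sum_m\gamma_m/\gamma_n$ is the product (16). This proves (15).

For $d=0$ we have $\mu=2$ and $n=N-1$, and (16) reduces to
$$\kappa_{N-1}(2)=\Big(\frac{27}{16}\Big)^N\frac{(1/3)_{2N}}{(1/2)_{2N}}. \tag{18}$$
So (15) and (17) agree at $k=N$. Both have the ratio
$$\frac{P(k+1)}{P(k)}=\frac{k+1}{k}\,\frac{(4N+4k+2)(N-k)}{(2N-k-1)(2N+k+2)},$$
and hence they agree for all $k$. $\square$

### 5.2 The thermodynamic potential

We now fix $d$ and let $L\to\infty$. Write (11) as
$$\gamma_m=\frac{(\mu)_m}{m!}\prod_{j=0}^{m-1}r_j,\qquad r_j=1-\frac{j(3j+2\mu+1)}{(2n-j)(2n+2\mu+1+j)}. \tag{19}$$
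For $j<n$ the $r_j$ lie in $(0,1]$ and decrease with $j$. Give each cluster a fugacity $\zeta$, and denote the resulting average by $\langle\cdot\rangle_\zeta$.

* $\zeta<1$. Each $r_j$ tends to $1$. By dominated convergence $\sum_m\gamma_m\zeta^m\to(1-\zeta)^{-\mu}$, and likewise for the derivative. Thus
$$\langle k\rangle_\zeta\to1+\frac{\mu\zeta}{1-\zeta}.$$

* $\zeta>1$. The ratio $\zeta\gamma_{m+1}/\gamma_m$ decreases with $m$. When $m/L\to\rho\in(0,\frac12)$, it tends to $\zeta(1-4\rho^2)/(1-\rho^2)$. The terms therefore decay geometrically away from the point where this limit equals one, and
$$\frac{\langle k\rangle_\zeta}{L}\to\rho=\sqrt{\frac{\zeta-1}{4\zeta-1}}.$$

The transition is thus exactly at $\zeta=1$, as predicted in [1], and this holds at every level $d$.

Integrating the bounded density $\langle k\rangle_\zeta/L$ with respect to $\ln\zeta$ gives the pressure $p=\lim L^{-1}\ln\langle\zeta^k\rangle$. It vanishes for $\zeta\le1$. For $\zeta>1$,
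$$p(\zeta)=\int_1^\zeta\rho\,\frac{d\zeta}{\zeta}=\ln\left(\frac{1-\rho}{1+\rho}\sqrt{\frac{1+2\rho}{1-2\rho}}\right). \tag{20}$$
The expression printed for the pressure in [1] equals $3\sqrt3\,(e^p-1)$ and should be replaced by (20).

### 5.3 The cluster ensemble at criticality

The denominator in (19) is at most $(L+1)^2$. Therefore
$$\prod_{j<m}r_j\le \exp\big(-(m-1)^3/(L+1)^2\big).$$
For $m=O(L^{2/3})$, expanding the logarithm gives $\sum_{j<m}\ln r_j=-m^3/L^2+O(L^{-2/3})$. Also $(\mu)_m/m!\sim m^{\mu-1}/\Gamma(\mu)$. By dominated convergence, for $z>0$,
$$L^{2/3}P\big(\lfloor zL^{2/3}\rfloor\big)\to\frac{3z^{\mu-1}e^{-z^3}}{\Gamma(\mu/3)},\qquad
\langle k^r\rangle\sim\frac{\Gamma((\mu+r)/3)}{\Gamma(\mu/3)}\,L^{2r/3}\quad(r>0). \tag{21}$$
So $k^3/L^2$ tends to a Gamma distribution of shape $\mu/3$, and all moments scale with $\phi=2/3$.

For $\mu=2$, the scaling function of $k/\langle k\rangle$ that was plotted numerically in [1] is
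$$3c^3z\,e^{-c^3z^3},\qquad c=1/\Gamma(2/3).$$
The amplitude $0.659$ quoted in [1] for the variance is that of the second moment, $\Gamma(4/3)/\Gamma(2/3)$. The amplitude of the variance is smaller by $c^2$.

### 5.4 Odd sizes

For $L=2N-1$ the interface starts at height one [12]. Adding an up step on the left gives an interface of length $2N$, for which we define arches, floors and clusters as before. The odd-size version of (3) is given in [4, Section 6] and [5]. It holds for sequences with $a_1=1$, and its right side is
$${\rm CT}\ \Gamma_{N-1}(u_2,\dots,u_N)\prod_{l=2}^Nu_l^{2-a_l}(1+u_l+u_l^2).$$

In the proof of theorem I for $d\ge0$, the only change is that one factor $(1+u)^2$ of $g$ becomes $1+u+u^2=(1+u)(1+1/y)$. By (10), the factor $1+1/y$ does not affect the determinant. Hence (8), (15), (16) and (19)–(21) hold for odd $L$, with $\mu=L-2n=2d+1$. In particular, for $d=0$,
$$\langle k\rangle\sim\frac{\Gamma(2/3)}{\Gamma(1/3)}\,L^{2/3}.$$
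This identifies the amplitude that was estimated as $0.5056(3)$ in [12].

## 6 Floors in the thermodynamic limit

We return to $L=2N$, with $d=0$ or $d=-1$. Thus $\mathcal N_m$ counts the floors of size $m$ at positive even heights, or at odd heights.

**Theorem III.** *Let*
$$\nu_m=[s^{m+1}](1-s)^{3/2}=\frac{3\,(2m-2)!}{4^m\,(m-1)!\,(m+1)!}.$$
*For every $m\ge1$ and $\delta>0$, the stationary probability that $|\mathcal N_m/N-\nu_m|>\delta$ is exponentially small in $N$.*

The first values are $3/8$, $1/16$ and $3/128$, of which $3/8$ is the known density of peaks. For large floors $\nu_m\sim\frac{3}{4\sqrt\pi}m^{-5/2}$. The case $m=1$ shows that terraces cover three quarters of a typical interface, and not only three quarters on average. The proof occupies the next two subsections.

### 6.1 A Coulomb gas on a limaçon

On the circle $u=e^{i\theta}$ we have $y=\bar x$. Let $\mathbb E$ be the average over $N$ points on this circle with density proportional to $|\Delta|^2=\prod_{l<l'}|x_l-x_{l'}|^2$.

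Write the constant terms in (9) as integrals. For $d=0$, the determinant (8) is then the weight of the substrate (its value at $f=1$) times $\mathbb E\prod_l f(u_l)$. For $d=-1$ the same holds with $f/u$ in place of $f$. The substrate has probability $1/\kappa_{N-1}(2)$. By (18), in both cases,
$$\Big|\Big\langle\prod_{B\in\mathcal F_d}w_{|B|}\Big\rangle\Big|\le\Big(\frac{16}{27}\Big)^{N+o(N)}\,\mathbb E\prod_{l=1}^N|f(u_l)|. \tag{22}$$

The point $x=2\cos(\theta/2)e^{3i\theta/2}$ traces a limaçon. The arc $|\theta|\le2\pi/3$ gives its outer loop, which encloses the open unit disc and closes at $x=-1$. The rest of the curve lies in that disc. Outside the outer loop consider
$$G(x)={\rm Re}\int_{-1}^x\frac2x\sqrt{\frac{1+x}{1+4x}}\,dx .$$
The integrand is analytic there and equals $1/x+O(x^{-2})$ at infinity. Along the loop the differential equals $2\pi i\,d\omega$, where
$$d\omega=\frac{\sqrt{1+u+u^2}}{\pi i\,u(1+u)}\,du=\frac{\sqrt{1+2\cos\theta}}{2\pi\cos(\theta/2)}\,d\theta,\qquad|\theta|\le\frac{2\pi}3 . \tag{23}$$
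So $G$ vanishes on the loop. It is therefore the Green function with pole at infinity, and $\omega$ is the equilibrium measure [17].

By (20), $G(-\zeta)=2p(\zeta)$ for $\zeta\ge1$. The capacity of the curve is thus
$$\lim_{\zeta\to\infty}\zeta e^{-2p}=\lim_{\rho\to1/2}\frac{(1+\rho)^3}{(1-\rho)(1+2\rho)^2}=\frac{27}{16}.$$
The equilibrium potential is constant inside the loop, and $|1+u+su^2|=|x+s|$ for real $s$. Hence
$$\int\ln|1+u+su^2|\,d\omega=\ln\frac{27}{16},\qquad 0<s<1. \tag{24}$$

The gas concentrates on $\omega$ by the usual argument. The measure $\omega$ is the unique maximizer of $I(\omega')=\iint\ln|x-x'|\,d\omega'd\omega'$ among probability measures [17]. Its density is bounded, so Jensen's inequality gives
$$\int|\Delta|^2\prod_l d\theta_l\ge e^{N^2I(\omega)-O(N)}.$$
If the empirical measures of a sequence of configurations tend to $\omega'$, then truncating the logarithm from below shows that $\limsup N^{-2}\ln|\Delta|^2\le I(\omega')$. By compactness, the empirical measure lies outside a given neighbourhood of $\omega$ with probability at most $e^{-c'N^2}$, for some $c'>0$ and all large $N$.

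Suppose that $f$ does not vanish on the support of $\omega$. Then $\ln|f|$ is bounded above by a continuous function that agrees with it on the support. It follows that
$$\limsup_{N\to\infty}\frac1N\ln\mathbb E\prod_l|f(u_l)|\le\int\ln|f|\,d\omega. \tag{25}$$

### 6.2 The densities of the floors

Fix $0<s<1/4$ and put $t=1+\eta$, with $\eta$ small and of either sign. Then $w_m=1+\eta\xi_m$, where $\xi_m=1+\dots+s^{m-1}\le4/3$. Hence $\ln w_m\ge\eta\xi_m-2\eta^2$. Let
$$Y(s)=\sum_{B\in\mathcal F_d}\xi_{|B|}=\sum_{m\ge1}\mathcal N_{\ge m}\,s^{m-1}.$$
There are at most $N$ floors, and $|1+u+su^2|\ge3/4$ on the support of $\omega$. From (22), (24) and (25) we obtain
$$\limsup_{N\to\infty}\frac1N\ln\big\langle e^{\eta Y(s)}\big\rangle\le\eta J(s)+O(\eta^2),\qquad J(s)=\int\frac{u\,d\omega}{1+u+su^2}.$$
The integral $J(s)$ is real by the symmetry $\theta\to-\theta$. By Markov's inequality, any fixed deviation of $Y(s)/N$ from $J(s)$ has exponentially small probability.

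To calculate $J$, let $R(u)=\sqrt{1+u+u^2}$ be cut along the arc, with $R\sim u$ at infinity. By (23),
$$J(s)=\frac1{2\pi i}\oint\frac{R(u)\,du}{(1+u)(1+u+su^2)},$$
where the contour encircles the cut. We deform it outwards. There is no residue at infinity, and the residue at $u=-1$ is $-1/s$.

The roots $u_\pm$ of $1+u+su^2$ are real and smaller than $-1$. At these points $1+u=-su^2$ and $R=u\sqrt{1-s}$. Their residues add up to
$$-\frac{\sqrt{1-s}}{s}\sum_\pm\frac1{u_\pm(1+2su_\pm)}=\frac{\sqrt{1-s}}s .$$
Therefore
$$J(s)=\frac{1-\sqrt{1-s}}{s}.$$

It remains to pass to the coefficients. The sequence $(\mathcal N_{\ge m}/N)_{m\ge1}$ lies in the compact space $[0,1]^{\mathbb N}$. Points of this space are separated by the values of their generating functions at $0<s<1/4$, and these values are continuous. The closed set where one coordinate differs by at least $\delta/2$ from the corresponding coefficient of $J$ is thus covered by finitely many of the deviation events above.

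So $\mathcal N_{\ge m}/N$ concentrates exponentially at $-[s^m]\sqrt{1-s}$. Taking differences gives $\nu_m$, which proves theorem III. $\square$

### 6.3 $\phi=2/3$ and the limaçon

The relation $2p(\zeta)=G(-\zeta)$ gives the transition a geometric meaning. The density of clusters is positive exactly when $-\zeta$ lies outside the limaçon. The unweighted stationary state, $\zeta=1$, corresponds to the corner $x=-1$ of the outer loop, which is why no enhancement is needed.

At this corner the exterior is a wedge of angle $2\pi/3$. The Green function therefore vanishes there with the power $3/2$, and $p\propto(\zeta-1)^{1/\phi}$ with $\phi=2/3$.

## 7 Conclusions

One determinant describes both the contacts of the interface with the substrate and its floors in the bulk. On the line $t=s$ it gives the exact distribution of the number of clusters, for every size and level. The special transition of [1] and its scaling function no longer depend on a conjecture. Near the line $t=1$ it gives the terraces and the limiting density of floors of each size.

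We have not proved conjecture II of [1]. Our results therefore concern the stochastic model, and their transfer to fully packed loops still depends on that conjecture. Nor have we treated the height profile, the tail of the avalanche distribution or unequal rates. Observables that depend on position lead to insertions in (3) that are not symmetric, and (5) does not apply to them.

## Appendix: The polynomials $Q_n^\mu$

We first prove (12), for $n\ge1$. The argument uses a degenerate case of Bailey's cubic transformation [18], which we verify directly. Put $b=\frac12-n$ and $b'=n+\mu+1$, and consider the formal series
$$F(x)=(1+x)^{-\mu}\sum_{r\ge0}\frac{(\mu)_{3r}}{r!\,(b)_r(b')_r}\left(\frac{x^2}{4(1+x)^3}\right)^r .$$
Expand by the binomial theorem. The coefficient of $(-x)^m$ is
$$\frac{(\mu)_m}{m!}\ {}_3F_2\!\left(\begin{matrix}-\frac m2,\ \frac{1-m}2,\ \mu+m\\ b,\ b'\end{matrix};1\right)
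=\frac{(\mu)_m}{m!}\prod_{z\in\{b,b'\}}\frac{(z-\frac12+m-q)_q}{(z)_q},$$
with $q=\lfloor m/2\rfloor$. The equality is the Pfaff-Saalschütz sum, which applies because $b+b'=\mu+\frac32$.

By the duplication formula, for $m\le2n$ each factor in the product equals $2^m(z-\frac12)_m/(2z-1)_m$. The coefficient is therefore $\gamma_m$ for $m\le n$ and zero for $n<m\le2n$. In other words,
$$F(x)=(-1)^n\gamma_n\,Q_n^\mu(x)+O(u^{2n+1}).$$
The error term does not contribute to (12). It thus suffices to show that $(1+u)^\mu F(x)\,y^j\,du/u^2$ has no residue at $u=0$.

The change of coordinate $u\to-u/(1+u)$ leaves
$$y,\qquad\frac{1+u}{1+x},\qquad\frac{x^2}{(1+x)^3}$$
invariant, and it reverses the sign of $du/u^2$. A residue does not depend on the coordinate. This one therefore equals its own negative, which proves (12).

We next prove (16). Let $\kappa_n=\sum_m\gamma_m/\gamma_n=(-1)^nQ_n^\mu(-1)$. Since
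$$(1+u)^\mu(1+x)=(1+u)^{\mu+1}(1+1/y),$$
the polynomial $(1+x)Q_n^{\mu+1}$ satisfies the $n$ conditions (12). So do $Q_{n+1}^\mu$ and $Q_n^\mu$. No nonzero polynomial of degree less than $n$ satisfies them, because $M[(1+u)^\mu]$ is invertible. Hence
$$(1+x)\,Q_n^{\mu+1}=Q_{n+1}^\mu+\lambda_n\,Q_n^\mu$$
for a constant $\lambda_n$. Comparing the coefficients of $x^n$ and using (14), we find
$$\lambda_n=1-T_n(\mu+1)+T_{n+1}(\mu)=\frac{(3n+2\mu+1)(3n+2\mu+2)(6n+2\mu+3)}{2(n+\mu)(4n+2\mu+1)(4n+2\mu+3)} .$$
Setting $x=-1$ gives $\kappa_{n+1}=\lambda_n\kappa_n$. With $\kappa_0=1$, this is (16).
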